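\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\LL}{\Lambda}
\newcommand{\vpi}{\varpi}
\newcommand{\vph}{\varphi}
\newcommand{\df}{\colon}
\newcommand{\oT}{\overline{T}}
\newcommand{\ow}{\overline{w}}
\newcommand{\Gmin}{G^{\rm min}}
\newcommand{\Nmin}{N^{\rm min}}
\newcommand{\dimv}{\operatorname{\underline{dim}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ext}{\operatorname{ext}}
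\newcommand{\End}{\operatorname{End}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Span}{\operatorname{Span}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\GL}{\operatorname{GL}}

\begin{document}

\title[Cluster structures and semicanonical bases: a short proof]
{Cluster structures and semicanonical bases for unipotent groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $w$ be an element of the Weyl group of a symmetric Kac-Moody Lie algebra.
By a theorem of Gei{\ss}, Leclerc and Schr\"oer, the coordinate ring of the
unipotent group $N(w)$ is a cluster algebra, it is spanned by a part of the dual
semicanonical basis containing all cluster monomials, and inverting its
coefficients gives the coordinate ring of the unipotent cell $N^w$.

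We give a short proof of this theorem for all $w$.
Its main inputs are Lusztig's construction of the semicanonical basis and the
Poincar\'e-Birkhoff-Witt theorem. The categorification is constructed from
stability conditions, and loops and 2-cycles are excluded by counting traces.
No tilting theory is used, and no sequence of quiver mutations is computed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\parskip2mm

\part{Introduction and main results}

\section{Introduction}

\subsection{Introduction}
An element $w$ of the Weyl group of a symmetric Kac-Moody Lie algebra brings
together three objects:
\begin{itemize}
\item[(i)] the coordinate rings of a unipotent group $N(w)$ and of a unipotent cell $N^w$,
\item[(ii)] the dual of Lusztig's semicanonical basis \cite{L2},
\item[(iii)] a cluster algebra in the sense of Fomin and Zelevinsky \cite{FZ}.
\end{itemize}
Gei{\ss}, Leclerc and Schr\"oer \cite{GLS4} proved, for adaptable $w$, that the
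rings in (i) are cluster algebras, and that (ii) provides them with bases
containing the cluster monomials. Their tool is a category of modules over a
preprojective algebra. Such a category $\CC_w$ was defined for every $w$ by Buan,
Iyama, Reiten and Scott \cite{BIRS}, and the theorem was then extended to all $w$
in \cite{GLS5}. The cluster structures in (i) have also been reached by other
methods, see \cite{BFZ,GY,SW}, but these do not treat (ii). The simplest proof of
the full theorem known to us is that of \cite{GLS5}, which rests on \cite{BIRS}
and on \cite{GLS1,GLS2,GLS3}.

The aim of this article is a much shorter proof, which assumes no result
of these papers. We keep the overall strategy of categorifying by rigid modules,
and we simplify its main steps as follows.
\begin{itemize}
\item[(1)] We define $\CC_w$ by a stability condition. Comparing the torsion
decomposition of modules with the PBW decomposition of $U(\n)$ gives the
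statement on bases at once. The structure of $\CC_w$ is then \emph{deduced} from
it, without reflection functors or tilting ideals.
\item[(2)] If $T$ is basic maximal rigid, then $\End(T)$ has only the obvious
traces. This excludes loops and 2-cycles, and replaces the arguments with
relative homology, global dimension and derived equivalences.
\item[(3)] The columns of an exchange matrix are dual to the summands of $T$ for
the form $\dim\Hom$. So the initial matrix comes from a telescoping sum of roots.
\item[(4)] The PBW generators are shown to be cluster variables without following
any quiver through a sequence of mutations.
\end{itemize}
The multiplication formulas of \cite{GLS1,GLS3} are reproved, in one step, from a
self-dual complex. Besides Lusztig's Theorem~\ref{lusztig}, the proof of the main
theorem quotes only textbook facts on modules and on Kac-Moody algebras and groups.

Many ingredients have earlier sources. The torsion pairs in (1), their relation
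to $\CC_w$, and their use for describing irreducible components are due to
Baumann, Kamnitzer and Tingley \cite{BKT}. For the link between the submodules of
$X$ and the function $\delta_X$, compare \cite[\S3.4]{Ba}. The modules $M_k$ and $V_k$
below occur in \cite{AIRT,BIRS,GLS5}. The traces in (2) are those of Hattori and
Stallings, whose use against loops goes back to Lenzing \cite{Le} and Igusa
\cite{Ig}. The exchange sequences, the treatment of 2-cycles and the role of the
Cartan matrix in (3) are adapted from \cite{GLS2}; see also the indices of
\cite{DK} and the compatible pairs of \cite{BZ2}. In (4) we use the interval
modules of \cite{GLS4,GLS5} and the chains and box moves of Kashiwara, Kim, Oh and
Park \cite{KKOP}. Our contribution is the way in which these ideas are
combined and shortened.

We prove Theorems 3.1--3.5 of \cite{GLS4} and their extension to all $w$. The
further results of that paper on global dimension, quasi-hereditary algebras and
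cluster categories are neither used nor reproved.

\subsection{Plan of the paper}
Section~\ref{sec:main} states the results. Part~\ref{part2} constructs $\CC_w$
and the two bases. Part~\ref{part3} treats mutations and identifies the cluster
algebra with $\C[N(w)]$. Part~\ref{part4} deals with $N^w$ and with the
translation to the setting of \cite{GLS4}.

\subsection{Notation}
Let $Q$ be a quiver without oriented cycles, with vertices $1,\dots,n$. Its double
$\overline{Q}$ has arrows $a$ and $a^*$ for $a\in Q_1$. Put $a^{**}=a$, and
$\varepsilon(a)=1=-\varepsilon(a^*)$ for $a \in Q_1$. The preprojective algebra $\LL$
is the quotient of $\C\overline{Q}$ by $\sum_a\varepsilon(a)a^*a$. A \emph{module}
is a finite-dimensional nilpotent $\LL$-module $X=(X_i,X_a)$, and the simple ones
are $S_1,\dots,S_n$. We write $\hom$ and $\ext$ for the dimensions of $\Hom_\LL$
and $\Ext^1_\LL$, and call $X$ \emph{rigid} if $\ext(X,X)=0$. For approximations,
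radicals and irreducible maps we refer to \cite{ARS}.

Let $\g=\n_-\oplus\mathfrak{h}\oplus\n$ be the Kac-Moody algebra of $Q$, with
Cartan matrix $(c_{ij})$, simple roots $\alpha_i$, fundamental weights $\vpi_i$,
positive roots $\Delta^+$ and Weyl group $W$. Its invariant form satisfies
$(\alpha_i,\alpha_j)=c_{ij}$ and $(\vpi_i,\alpha_j)=\delta_{ij}$. We identify
$\dimv S_i$ with $\alpha_i$. The algebra $U=U(\n)=\bigoplus_dU_d$ is generated by
$e_1,\dots,e_n$. Its graded dual $U^*$ is the coordinate ring $\C[N]$ of the
pro-unipotent group $N$ attached to $\n$. Finally $[x]_+=\max\{x,0\}$.

\section{Main results}\label{sec:main}

\subsection{The dual semicanonical basis}
Let $\LL_d$ be the variety of modules with dimension vector $d$, acted on by
$\GL_d$. Let $\chi$ be the Euler characteristic with compact support.

\begin{Thm}[Lusztig \cite{L1,L2}]\label{lusztig}
For $X\in\LL_d$ there is a linear form $\delta_X\in U_d^*$ whose value on
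$e_{j_1}\cdots e_{j_m}$ is the Euler characteristic of the variety of composition
series $0=X^0\subset\dots\subset X^m=X$ with $X^p/X^{p-1}\cong S_{j_p}$. On each
irreducible component $Z$ of $\LL_d$ the map $X\mapsto\delta_X$ has a generic
value $\rho_Z$, and the $\rho_Z$ form a basis of $U_d^*$.
\end{Thm}

The union $\cS^*$ of these bases is the \emph{dual semicanonical basis}. For
homogeneous $u,v\in U$ the definition gives
\begin{equation}\label{conv}
\delta_X(uv)=\int_{X'\subseteq X}\delta_{X'}(u)\,\delta_{X/X'}(v)\,d\chi ,
\end{equation}
where $X'$ runs over the submodules whose dimension vector is the degree of $u$.

\subsection{Unipotent subgroups and cells}
Fix a reduced expression $w=s_{i_r}\cdots s_{i_1}$. Put
\[
w_k=s_{i_1}\cdots s_{i_k},\qquad \beta_k=w_{k-1}(\alpha_{i_k}),
\]
so that $w_r=w^{-1}$, and $\beta_1,\dots,\beta_r$ are the positive roots which $w$
makes negative. Let $k^-$ and $k^+$ be the previous and the next position of the
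letter $i_k$, with $k^-=0$ or $k^+=r+1$ if there is none.

Let $\n(w)$ be the sum of the root spaces $\n_{\beta_k}$, and $\n'(w)$ the sum of
the other root spaces of $\n$. These subalgebras define subgroups $N(w)$ and
$N'(w)$ of $N$. Set
\[
\RR_w=\C[N]^{N'(w)}=(U\n'(w))^\perp\subseteq U^*.
\]
By the PBW theorem, restriction of functions is an isomorphism
$\RR_w\cong\C[N(w)]$. The \emph{unipotent cell} is $N^w=N\cap B_-wB_-$, where $B_-$ is the
negative Borel subgroup of the Kac-Moody group.

\subsection{The category $\CC_w$ and its cluster algebras}
Let $\CC_w$ be the category of modules all of whose factor modules have dimension
vector in $\N\beta_1+\dots+\N\beta_r$. A rigid module $T\in\CC_w$ is \emph{maximal
rigid} if every $X\in\CC_w$ with $T\oplus X$ rigid lies in $\add(T)$.

Let $T=\bigoplus_kT_k$ be basic maximal rigid, with $T_k$ indecomposable. Call $k$
(or $T_k$) \emph{frozen} if $\Ext^1_\LL(T_k,\CC_w)=0$. Let $\rr$ be the radical of
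the category $\add(T)$, and put $\Irr=\rr/\rr^2$. The matrix $B(T)$ has entries
\[
b_{jk}=\dim\Irr(T_k,T_j)-\dim\Irr(T_j,T_k)\qquad(k\text{ not frozen}).
\]
Let $\cA(T)$ be the cluster algebra \cite{FZ} over $\C$ with initial seed
$((y_k),B(T))$. Thus mutation at $k$ replaces $y_k$ by
$y_k^{-1}\bigl(\prod_jy_j^{[b_{jk}]_+}+\prod_jy_j^{[-b_{jk}]_+}\bigr)$, changes
the sign of row and column $k$, and replaces every other entry $b_{ij}$ by
\begin{equation}\label{FZrule}
b_{ij}+b_{ik}[-b_{kj}]_++[b_{ik}]_+b_{kj}.
\end{equation}
The frozen variables belong to $\cA(T)$ and are not inverted.

\begin{Thm}[Gei{\ss}, Leclerc, Schr\"oer]\label{main}
For every $w\in W$ the following hold:
\begin{itemize}
\item[(i)] There are rigid modules $M_k\in\CC_w$ with $\dimv M_k=\beta_k$ such that
\[
\RR_w=\C[\delta_{M_1},\dots,\delta_{M_r}]=\Span_\C\langle\delta_X\mid X\in\CC_w\rangle .
\]
This is a polynomial ring in $r$ variables, and the $\delta_X$ with
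$X\in\add(M_1\oplus\dots\oplus M_r)$ form its dual PBW-basis.
\item[(ii)] The set $\cS^*\cap\RR_w$ is a basis of $\RR_w$.
\item[(iii)] A basic maximal rigid module $T\in\CC_w$ has $r$ indecomposable
summands, and $y_k\mapsto\delta_{T_k}$ defines an isomorphism of $\cA(T)$ onto a
subalgebra $\RR(T)$ of $\RR_w$. The seeds of $\RR(T)$ are the pairs
$((\delta_{T'_k}),B(T'))$, where $T'$ is obtained from $T$ by iterated mutation
(Section~\ref{sec:exchange}). All cluster monomials belong to $\cS^*$.
\item[(iv)] There is a basic maximal rigid module $V=V_1\oplus\dots\oplus V_r$
with $\RR(V)=\RR_w\cong\C[N(w)]$. Its frozen indices are the $k$ with $k^+=r+1$,
and $B(V)$ is given by
\[
b_{jk}=\begin{cases}
\pm1&\text{if }j=k^\pm,\\
c_{i_ji_k}&\text{if }k<j<k^+<j^+,\\
-c_{i_ji_k}&\text{if }j<k<j^+<k^+,\\
0&\text{otherwise}.
\end{cases}
\]
\item[(v)] Restriction of functions identifies $\C[N^w]$ with the localization of
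$\RR(V)$ at its frozen variables.
\end{itemize}
\end{Thm}

The bases obtained by inverting or specializing the frozen variables are
described in Corollary~\ref{localbasis}.

\subsection{Terminal modules}
A basic preinjective $\C Q$-module $M$ is \emph{terminal} if $\add(M)$ contains the
injectives and every indecomposable receiving a non-zero map from $M$. In
\cite{GLS4} one attaches to $M$ an element $w=w(M)$, the category $\CC_M$ of
$\LL$-modules whose restriction to $\C Q$ lies in $\add(M)$, two modules $T_M$ and
$T_M^\vee$, and a quiver $\Gamma_M^*$. These are recalled in
Section~\ref{sec:terminal}, where we prove the following.

\begin{Prop}\label{terminal}
For $w=w(M)$ we have $\CC_M=\CC_w$, $M\cong M_1\oplus\dots\oplus M_r$ and
$T_M^\vee\cong V$. The module $T_M$ is obtained from $V$ by iterated mutation, and
the exchange matrices of both modules are those of the quiver $\Gamma_M^*$.
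\end{Prop}

So Theorem~\ref{main} contains Theorems 3.1--3.5 of \cite{GLS4}.

\subsection{An example of type $\mathbb{D}_4$}
Let $4$ be the central vertex and $(i_1,\dots,i_5)=(4,1,2,4,3)$. This is the
non-adaptable element given in \cite{GLS4} as a case beyond the methods used there.
We have $V_k=M_k$ for $k\ne4$, and only $k=1$ is not frozen. The exchange relation
is $\delta_{M_1}\delta_{M_4}=\delta_{V_4}+\delta_{M_2}\delta_{M_3}$, and the cluster
algebra is $\C[\delta_{M_1},\dots,\delta_{M_5}]$.

\part{The category $\CC_w$}\label{part2}

\section{Extensions and the functions $\delta_X$}

\subsection{A self-dual complex}
For modules $X,Y$ let $C(Y,X)$ be the complex $C^0\to C^1\to C^2$ with
\[
C^0=C^2=\bigoplus_i\Hom_\C(Y_i,X_i),\qquad
C^1=\bigoplus_{a\in\overline{Q}_1}\Hom_\C(Y_{s(a)},X_{t(a)}),
\]
\[
d^0\vph=(X_a\vph-\vph Y_a)_a,\qquad
d^1\xi=\sum_a\varepsilon(a)(X_{a^*}\xi_a+\xi_{a^*}Y_a).
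\]
The matrices $\left(\begin{smallmatrix}X_a&\xi_a\\0&Y_a\end{smallmatrix}\right)$
define a module $E_\xi$ on $X\oplus Y$ exactly when $d^1\xi=0$. Hence
$H^0=\Hom_\LL(Y,X)$ and $H^1=\Ext^1_\LL(Y,X)$.

Pair $C^p(Y,X)$ with $C^{2-p}(X,Y)$, by $\tr(\vph\psi)$ for $p=0,2$, and by
$\langle\xi,\eta\rangle=\sum_a\varepsilon(a)\tr(\xi_{a^*}\eta_a)$ for $p=1$. Then
$\tr(\vph\,d^1\xi)=\langle\xi,d^0\vph\rangle$. So the two complexes are dual to
each other up to signs. In particular $H^2$ of $C(Y,X)$ is dual to
$\Hom_\LL(X,Y)$, and taking Euler characteristics gives Crawley-Boevey's formula
\cite{CB}
\begin{equation}\label{CB}
\ext(X,Y)=\hom(X,Y)+\hom(Y,X)-(\dimv X,\dimv Y).
\end{equation}
We shall use the symmetry $\ext(X,Y)=\ext(Y,X)$ without comment.

\subsection{Multiplication}
The next lemma is due to \cite{GLS1,GLS3}. We follow the idea of \cite{GLS3} and
\cite{CK}, but work with complexes instead of extension groups.

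\begin{Lem}\label{mult}
We have $\delta_X\delta_Y=\delta_{X\oplus Y}$. If $\ext(X,Y)=1$, and $E,E'$ are the
middle terms of the non-split extensions in the two directions, then
$\delta_X\delta_Y=\delta_E+\delta_{E'}$.
\end{Lem}

\begin{proof}
Fix a word $(j_1,\dots,j_m)$. Let $\Phi$ be the variety of pairs of chains of
submodules $(X^p),(Y^p)$ such that $(X^p\oplus Y^p)$ is a composition series of
$X\oplus Y$ of this type. The $e_j$ are primitive, so
$(\delta_X\delta_Y)(e_{j_1}\cdots e_{j_m})=\chi(\Phi)$. A composition series of
$E_\xi$ of this type gives a point of $\Phi$, by intersecting with $X$ and
projecting to $Y$. We compute the fibres of this constructible map.

Fix a point of $\Phi$. Let $F(Y,X)\subseteq C(Y,X)$ be the subcomplex of maps
sending each $Y^p$ into $X^p$, and let $L(Y,X)$ be the image of $H^1F(Y,X)$ in
$\Ext_\LL^1(Y,X)$. The flags of graded subspaces of $E_\xi$ over our point are the
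flags $(1+\vph)(X^p\oplus Y^p)$, parametrized by $\vph\in C^0/F^0$. Such a flag
consists of submodules if and only if $\xi+d^0\vph\in F^1$. Hence the fibre is an
affine space if $[\xi]\in L(Y,X)$, and is empty otherwise. Taking $\xi=0$ gives
the first formula.

At each step $p$ exactly one of the two chains grows. Choose homogeneous basis
vectors $x_p$ of $X$ and $y_q$ of $Y$ accordingly. Then $F(Y,X)$ is spanned by the
matrix units $y_q\mapsto x_p$ with $p<q$, and $F(X,Y)$ by the matrix units
$x_p\mapsto y_q$ with $p>q$. So $C(Y,X)/F(Y,X)$ is dual to $F(X,Y)$, and the long
exact cohomology sequence gives $L(Y,X)=L(X,Y)^\perp$. If $\ext(X,Y)=1$, exactly
one of these two spaces is non-zero. Each point of $\Phi$ therefore contributes
$1$ to exactly one of $\delta_E$ and $\delta_{E'}$.
\end{proof}

\begin{Lem}\label{rigid}
For every module $X$ we have $\delta_X\ne0$. If $X$ is rigid, then
$\delta_X\in\cS^*$. If $\bigoplus_kT_k$ is basic rigid, with $T_k$ indecomposable,
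then the $\delta_{T_k}$ are algebraically independent.
\end{Lem}

\begin{proof}
Let $X'\cong S_i^m$ be a non-zero isotypic component of the socle of $X$. It is
the only submodule with dimension vector $m\alpha_i$, so
$\delta_X(e_i^mu)=m!\,\delta_{X/X'}(u)$. The first claim follows by induction. A
rigid module has an open orbit, by Voigt's lemma. So non-isomorphic rigid modules
give distinct elements of $\cS^*$. By Lemma~\ref{mult} this applies to all monomials
in the $\delta_{T_k}$.
\end{proof}

\section{Torsion pairs and the dual semicanonical basis}

Let $\theta\df\Z^n\to\mathbb{R}$ be additive, and write $\theta(X)=\theta(\dimv X)$.
As in \cite{BKT} define
\begin{align*}
\CC_\theta&=\{X\mid\theta(Y)>0\text{ for all non-zero factor modules $Y$ of $X$}\},\\
\F_\theta&=\{X\mid\theta(Y)\le0\text{ for all submodules $Y$ of $X$}\}.
\end{align*}
This is a torsion pair. Indeed $\Hom_\LL(\CC_\theta,\F_\theta)=0$, and if
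$X'\subseteq X$ is minimal among the submodules maximizing $\theta$, then
$X'\in\CC_\theta$ and $X/X'\in\F_\theta$. Both classes are open in $\LL_d$, since
having a submodule with a given dimension vector is a closed condition.

Write $\n=\n_>\oplus\n_\le$ according to the sign of $\theta$ on the roots. Both
summands are subalgebras, so $U=U(\n_>)\otimes U(\n_\le)$. Hence
\[
A_\theta=(U\n_\le)^\perp\cong U(\n_>)^*\qquad\text{and}\qquad
A'_\theta=(\n_>U)^\perp\cong U(\n_\le)^*
\]
as graded spaces, where the duals are graded duals.

\begin{Prop}\label{basis}
The following hold:
\begin{itemize}
\item[(a)] If $X\in\CC_\theta$, then $\delta_X\in A_\theta$, and $\dimv X$ is a sum
of positive roots on which $\theta>0$. If $X\in\F_\theta$, then
$\delta_X\in A'_\theta$, and $\dimv X$ is a sum of positive roots on which
$\theta\le0$.
\item[(b)] If $\theta(\alpha)>0$ implies $\theta'(\alpha)>0$ for all
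$\alpha\in\Delta^+$, then $\CC_\theta\subseteq\CC_{\theta'}$ and
$\F_\theta\supseteq\F_{\theta'}$.
\item[(c)] The $\rho_Z$ such that $Z$ meets $\CC_\theta$ form a basis of $A_\theta$.
\end{itemize}
\end{Prop}

\begin{proof}
Part (a) follows from \eqref{conv} and $\delta_X\neq0$. Part (b) follows by
applying (a) to factor modules and submodules.

For (c), let $c_d$ and $f_d$ be the numbers of irreducible components of the open
sets $\CC_\theta\cap\LL_d$ and $\F_\theta\cap\LL_d$. By (a) and
Theorem~\ref{lusztig},
\begin{equation}\label{ineq}
c_d\le\dim(A_\theta)_d,\qquad f_d\le\dim(A'_\theta)_d .
\end{equation}
Let $X$ and $Y$ run over components of $\CC_\theta\cap\LL_{d'}$ and
$\F_\theta\cap\LL_{d''}$. Since $\Hom_\LL(X,Y)=0$, the map $d^1$ of $C(Y,X)$ is
surjective. So the triples $(X,Y,\xi)$ with $d^1\xi=0$ form a vector bundle over
an irreducible base, and the modules isomorphic to the $E_\xi$ form an irreducible
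subset of $\LL_{d'+d''}$. As $(\CC_\theta,\F_\theta)$ is a torsion pair, such subsets
cover $\LL_d$. Now $\LL_d$ has $\dim U_d$ components, so
\[
\dim U_d\le\sum_{d'+d''=d}c_{d'}f_{d''}
\le\sum_{d'+d''=d}\dim(A_\theta)_{d'}\dim(A'_\theta)_{d''}=\dim U_d .
\]
Equality holds term by term. The term $d''=0$ shows that the first inequality in
\eqref{ineq} is an equality.
\end{proof}

\section{$\CC_w$ is a Frobenius category}

\subsection{The modules $M_k$}
For $0\le k\le r$ put $\theta_k(\alpha)=-\operatorname{ht}(w_k^{-1}\alpha)$, where
$\operatorname{ht}$ is the height. This function is positive on
$\beta_1,\dots,\beta_k$ and negative on all other positive roots. Let
$(\CC_k,\F_k)$ be its torsion pair, and let $t_kX$ be the torsion submodule of $X$.
Proposition~\ref{basis} gives
\[
0=\CC_0\subseteq\CC_1\subseteq\dots\subseteq\CC_r=\CC_w,\qquad A_{\theta_r}=\RR_w.
\]
In particular $\CC_w$ is closed under extensions and factor modules.

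\begin{Lem}\label{layers}
We have $\CC_k\cap\F_{k-1}=\add(M_k)$, where $M_k$ is rigid, $\End_\LL(M_k)=\C$ and
$\dimv M_k=\beta_k$.
\end{Lem}

\begin{proof}
The function $\eta=\theta_{k-1}+\theta_k$ is positive on $\beta_1,\dots,\beta_{k-1}$,
zero on $\beta_k$, and negative on all other positive roots. By
Proposition~\ref{basis} we have $\F_\eta=\F_{k-1}$, $\eta\ge0$ on $\CC_k$, and
$\eta<0$ on the non-zero modules of $\F_k$. Therefore
\[
\CC_k\cap\F_{k-1}=\{X\in\F_\eta\mid\eta(X)=0\};
\]
for the inclusion $\supseteq$, note that $\eta(X/t_kX)\ge0$ forces $X=t_kX$. The
right-hand side is the category of $\eta$-semistable modules \cite{Ki}. It is closed
under kernels, cokernels and extensions, and its dimension vectors lie in
$\N\beta_k$. It is non-zero: as $A_{\theta_k}\neq A_{\theta_{k-1}}$,
Proposition~\ref{basis}(c) provides some $X\in\CC_k\setminus\CC_{k-1}$, and we take
$X/t_{k-1}X$.

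Let $M_k$ be a simple object of this category, with dimension vector $m\beta_k$. By
\eqref{CB} we have $0\le\ext(M_k,M_k)=2-2m^2$. So $m=1$ and $M_k$ is rigid. For two
simple objects $X,Y$, formula \eqref{CB} gives $\hom(X,Y)+\hom(Y,X)\ge2$, so
$X\cong Y$.
\end{proof}

Thus every $X\in\CC_w$ has a functorial filtration by the $t_kX$, with
$t_kX/t_{k-1}X\in\add(M_k)$. Any filtration with subfactors in
$\add(M_1),\dots,\add(M_r)$, in this order, coincides with it.

\subsection{Proof of Theorem~\ref{main}(i) and (ii)}
Part (ii), and the fact that the $\delta_X$ with $X\in\CC_w$ span $\RR_w$, follow
from Proposition~\ref{basis}. Form a PBW-basis of $U$, in divided powers, from root
vectors $p_k\in\n_{\beta_k}$ in the order $p_1,\dots,p_r$, followed by root vectors
of $\n'(w)$. The basis of $\RR_w$ dual to it consists of the monomials in
$p_1^*,\dots,p_r^*$. Since $M_k\in\F_{k-1}$, the form $\delta_{M_k}$ kills every
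PBW monomial which begins with some $p_j$, $j<k$. Since $M_k\in\CC_k$, it kills
every PBW monomial which ends with a root vector later than $p_k$. In degree
$\beta_k$ only $p_k$ remains. As $\delta_{M_k}\ne0$, we get $\delta_{M_k}=p_k^*$
after rescaling $p_k$. Lemma~\ref{mult} finishes the proof. \qed

\subsection{The module $V$}
By Lemma~\ref{layers}, the modules in $\CC_w$ are killed by all paths of length
$L=1+\sum_k\dim M_k$. Let $J_i$ be the injective hull of $S_i$ over the
finite-dimensional quotient of $\LL$ by these paths.

\begin{Lem}\label{inj}
For $X\in\CC_k$ we have $\ext(X,t_kJ_i)=0$ and
\[
\hom(t_kJ_i,X)=-(w_k\vpi_i,\dimv X).
\]
Moreover $\dimv t_kJ_i=\vpi_i-w_k\vpi_i$, and for $k\geq 1$ the module
$t_kJ_i/t_{k-1}J_i$ is $M_k$ if $i=i_k$, and zero otherwise.
\end{Lem}

\begin{proof}
Put $I=t_kJ_i$ and $\mu_k=\vpi_i-\dimv I$. On $\CC_k$ the functor
$\Hom_\LL(-,I)=\Hom_\LL(-,J_i)$ is exact, and $\hom(X,I)=(\vpi_i,\dimv X)$. As
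$\CC_k$ is closed under extensions, $\ext(X,I)=0$. Now \eqref{CB} gives
$\hom(I,X)=-(\mu_k,\dimv X)$.

We have $\mu_0=\vpi_i$. Assume $\mu_{k-1}=w_{k-1}\vpi_i$ and write
$I/t_{k-1}I\cong M_k^m$, so that $\mu_k=\mu_{k-1}-m\beta_k$. Then
\[
m=\hom(I,M_k)=-(\mu_k,\beta_k)=2m-(\mu_{k-1},\beta_k).
\]
Hence $m=(\mu_{k-1},\beta_k)=(\vpi_i,\alpha_{i_k})=\delta_{i,i_k}$, and
$\mu_k=w_k\vpi_i$.
\end{proof}

Define
\[
V_k=t_kJ_{i_k},\qquad V=\bigoplus_{k=1}^rV_k,\qquad P_i=t_rJ_i,\qquad
P=\bigoplus_{i=1}^nP_i,
\]
and $V_0=0$. Then $V_k$ has a simple socle, $t_{k-1}V_k=V_{k^-}$ and
$V_k/V_{k^-}\cong M_k$. By Lemma~\ref{inj}, $V$ is basic rigid. The non-zero $P_i$
are the $V_k$ with $k^+=r+1$.

The ring $\RR_w$ has transcendence degree $r$. By Lemma~\ref{rigid},
\begin{equation}\label{bound}
\text{a basic rigid module in $\CC_w$ has at most $r$ indecomposable summands.}
\end{equation}
In particular $V$ is maximal rigid.

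\begin{Lem}\label{frob}
Every $X\in\CC_w$ embeds in a module in $\add(P)$. If $f\df G\to X$ is a map in
$\CC_w$ such that $\Hom_\LL(P,f)$ is surjective, then $f$ is surjective and
$\Ker f\in\CC_w$.
\end{Lem}

\begin{proof}
An embedding of $X$ in a sum of modules $J_i$ lands in the torsion submodule.
This gives the first claim. By Lemma~\ref{inj}, the functor $\Hom_\LL(P,-)$ is exact
on $\CC_w$, and $\hom(P,Y)=\theta_r(Y)$ for $Y\in\CC_w$. Hence
$\theta_r(\Coker f)=\hom(P,\Coker f)=0$, so $\Coker f=0$. For $K=\Ker f$ we get
\[
\theta_r(K)=\hom(P,G)-\hom(P,X)=\hom(P,K)=\hom(P,t_rK)=\theta_r(t_rK).
\]
Since $\theta_r<0$ on the non-zero modules of $\F_r$, it follows that $K=t_rK$.
\end{proof}

So $\CC_w$ is a Frobenius category whose projective-injective objects are those of
$\add(P)$. Every maximal rigid module $T$ satisfies $P\in\add(T)$, and its frozen
summands are the non-zero $P_i$.

\part{Mutations}\label{part3}

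\section{Endomorphism algebras of maximal rigid modules}

In this section $T=\bigoplus_kT_k$ is a basic maximal rigid module in $\CC_w$.

\subsection{Approximations}
The following lemma is a variant of \cite[Lemma 5.1]{GLS2}.

\begin{Lem}\label{approx}
Let $G$ be rigid. If $u\df X\to E$ is a left $\add(G)$-approximation with
$\ext(X,\Ima u)=0$, then $G\oplus\Coker u$ is rigid. Dually, if $X$ is rigid and
$v\df E\to X$ is a surjective right $\add(G)$-approximation, then $G\oplus\Ker v$
is rigid.
\end{Lem}

\begin{proof}
Put $Y=\Coker u$. Every map $\Ima u\to G$ extends to $E$, so $\ext(Y,G)=0$. Given
a map $\Ima u\to Y$, the induced map $X\to Y$ lifts to a map $X\to E$, which
factors through $u$. So the given map extends to $E$ as well. Thus
$\Ext^1_\LL(Y,Y)$ embeds in $\Ext^1_\LL(E,Y)=0$. The second claim is dual.
\end{proof}

By Lemmas~\ref{frob} and \ref{approx} and the maximality of $T$, every rigid
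$X\in\CC_w$ has a \emph{coresolution} and a \emph{resolution}
\[
0\to X\to G^0\to G^1\to0,\qquad 0\to G_1\to G_0\to X\to0,
\]
with $G^0,G^1,G_0,G_1\in\add(T)$.

\subsection{The Hom form}
For a module $R$ let $K(R)$ be the free abelian group on the isomorphism classes of
its indecomposable summands. Extend $\hom$ to a bilinear form $h$ on such
combinations of classes.

\begin{Lem}\label{isometry}
Let $R\in\CC_w$ be rigid, and choose a resolution by $\add(T)$ of each
indecomposable summand $X$ of $R$. Then the homomorphism $\phi\df K(R)\to K(T)$,
$[X]\mapsto[G_0]-[G_1]$, preserves $h$.
\end{Lem}

\begin{proof}
Let $X,Y$ be summands of $R$. The functor $\Hom_\LL(-,Y)$ is exact on the
resolution of $X$, and $\Hom_\LL(T,-)$ is exact on that of $Y$. Hence
$h([X],[Y])=h(\phi[X],[Y])=h(\phi[X],\phi[Y])$.
\end{proof}

Put $v_k=[V_k]$ and $m_k=v_k-v_{k^-}$. The $m_k$ form a basis of $K(V)$, and
\begin{equation}\label{hV}
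h(v_j,m_l)=\begin{cases}-(w_j\vpi_{i_j},\beta_l)&\text{if }l\le j,\\
0&\text{if }l>j.\end{cases}
\end{equation}
The first case is Lemma~\ref{inj}, and in the second $t_jV_l=t_jV_{l^-}$. The
matrix \eqref{hV} is unitriangular, so $h$ has rank $r$ on $K(V)$.
Lemma~\ref{isometry} for $R=V$, together with \eqref{bound}, now gives:

\begin{Cor}\label{rank}
The module $T$ has $r$ indecomposable summands, and $h$ is non-degenerate on $K(T)$.
\end{Cor}

\subsection{Traces}
A \emph{trace} on an algebra is a linear form $\sigma$ with $\sigma(fg)=\sigma(gf)$.

\begin{Prop}\label{trace}
Every trace on $\End_\LL(T)$ vanishes on the radical.
\end{Prop}

\begin{proof}
Extend a trace $\sigma$ to endomorphisms in $\add(T)$ by summing over diagonal
entries. Every map between rigid modules of $\CC_w$ extends to a map of their
coresolutions by $\add(T)$. If $f\in\End_\LL(X)$ extends to $(f^0,f^1)$, put
$\sigma(f)=\sigma(f^0)-\sigma(f^1)$. Two extensions differ by a pair
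$(s\partial,\partial s)$, where $\partial\df G^0\to G^1$ is the differential, so they
give the same value. Composing extensions we get $\sigma(fg)=\sigma(gf)$ for all
$f\df X\to Y$ and $g\df Y\to X$ with $X,Y$ rigid in $\CC_w$. In particular the value
does not depend on the coresolution. We claim:
\[
\text{if $\sigma(1_{V_k})=0$ for all $k$, then $\sigma=0$.}
\]

First, $\sigma$ vanishes on $\add(V)$. Indeed, $f\in\End_\LL(V_k)$ preserves
$V_{k^-}$ and acts on $M_k$ by a scalar $c$. So $f=c+\iota g$, where
$\iota\df V_{k^-}\to V_k$ is the inclusion. Then $\sigma(f)=\sigma(g\iota)$, which
is zero by induction on $k$.

Next, take a resolution $0\to G_1\to G_0\xrightarrow{\pi}T\to0$ by $\add(V)$, and
lift $g\in\End_\LL(T)$ to endomorphisms $g_0$ of $G_0$ and $g_1$ of $G_1$. It
suffices to show that $\sigma(g_0)=\sigma(g_1)+\sigma(g)$. Take a coresolution
$0\to G_1\to H^0\to H^1\to0$ by $\add(T)$, and an extension $(f^0,f^1)$ of $g_1$.
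As $\ext(T,H^0)=0$, the map $G_1\to H^0$ extends to some $\psi\df G_0\to H^0$. This
yields a coresolution
\[
0\to G_0\xrightarrow{(\psi,\pi)}H^0\oplus T\to H^1\to0
\]
whose last map extends $H^0\to H^1$. The map $\psi g_0-f^0\psi$ vanishes on $G_1$,
so it equals $s\pi$ for some $s$. Then
$\left(\begin{smallmatrix}f^0&s\\0&g\end{smallmatrix}\right)$ extends $g_0$ and
induces $f^1$ on $H^1$. Hence $\sigma(g_0)=\sigma(f^0)+\sigma(g)-\sigma(f^1)$, and the
claim follows.

So the space of traces has dimension at most $r$. By Corollary~\ref{rank}, the
quotient of $\End_\LL(T)$ by its radical is $\C^r$, and it already supplies $r$
independent traces.
\end{proof}

\subsection{Loops and exchange sequences}\label{sec:exchange}
Fix $k$ and put $\oT=T/T_k$. Let $u_k\df T_k\to E_k$ be a minimal left
$\add(\oT)$-approximation, and let $T_k^*$ be its cokernel. By minimality, the
projection $E_k\to T_k^*$ is a radical map.

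\begin{Lem}\label{noloops}
Every radical endomorphism of $T_k$ factors through $u_k$.
\end{Lem}

\begin{proof}
The quotient of $\End_\LL(T)$ by the maps factoring through $\add(\oT)$ is a local
algebra, and we must show that it is $\C$. Otherwise it has a linear form which
vanishes on the square of the radical but not on the radical. Commutators lie in
the square of the radical, so this form is a trace. This contradicts
Proposition~\ref{trace}.
\end{proof}

Hence every radical map from $T_k$ to a module in $\add(T)$ factors through $u_k$.
By minimality, the components of $u_k$ give bases of the spaces $\Irr(T_k,T_j)$.

If $k$ is not frozen, then $P\in\add(\oT)$, so $u_k$ is injective. If $k$ is frozen,
then $T_k$ has no extensions with $\Ima u_k\in\CC_w$. In both cases
Lemma~\ref{approx} shows that $\oT\oplus T_k^*$ is rigid.

\begin{Prop}\label{exchange}
If $k$ is frozen, then $T_k^*\in\add(\oT)$. If not, then $T_k^*$ is indecomposable,
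$\ext(T_k,T_k^*)=1$, and the non-split extensions are
\begin{equation}\label{exseq}
0\to T_k\to E_k\to T_k^*\to0,\qquad 0\to T_k^*\to E'_k\to T_k\to0,
\end{equation}
with $E'_k\in\add(\oT)$.
\end{Prop}

\begin{proof}
If $k$ is frozen, then $T\oplus T_k^*$ is rigid, so $T_k^*\in\add(T)$. A summand
$T_k$ of $T_k^*$ would lift to $E_k$, which is impossible.

Let $k$ be non-frozen. The space $\Ext^1_\LL(T_k^*,T_k)$ is the cokernel of
$\Hom_\LL(E_k,T_k)\to\End_\LL(T_k)$, which is $\C$ by Lemma~\ref{noloops}. A non-zero
summand of $T_k^*$ having no extensions with $T_k$ would lift to $E_k$, which is again
impossible. So $T_k^*$ is indecomposable.

For the second sequence, the connecting maps from $\End_\LL(T_k)$ and
$\End_\LL(T_k^*)$ to $\Ext^1_\LL(T_k,T_k^*)\cong\C$ are surjective. Thus $E'_k$ has no
extensions with $T_k$ or with $T_k^*$, and hence none with itself. It has none with
$\oT$ either. So $E'_k\in\add(T)$, and $\ext(E'_k,T_k^*)=0$ excludes the summand $T_k$.
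\end{proof}

For non-frozen $k$, the \emph{mutation} of $T$ at $k$ is $\mu_kT=\oT\oplus T_k^*$.
It is basic rigid with $r$ summands, hence maximal rigid. The map $E'_k\to T_k$ is a
minimal right $\add(\oT)$-approximation, because $\ext(\oT,T_k^*)=0$ and
$T_k^*\notin\add(\oT)$ is indecomposable. By Lemma~\ref{noloops}, its components
give bases of the spaces $\Irr(T_j,T_k)$.

\subsection{There are no 2-cycles}

\begin{Prop}\label{no2}
For $j\ne k$, one of the spaces $\Irr(T_k,T_j)$ and $\Irr(T_j,T_k)$ is zero.
\end{Prop}

\begin{proof}
We first show that for every $k$, composition induces a bijection
\begin{equation}\label{free}
\bigoplus_{l\neq k}\Irr(T_l,T_k)\otimes\Irr(T_k,T_l)\longrightarrow
\rr^2(T_k,T_k)/\rr^3(T_k,T_k).
\end{equation}
Surjectivity follows from Lemma~\ref{noloops}. For injectivity we must show that if
$g\df E_k\to T_k$ satisfies $gu_k\in\rr^3$, then $g\in\rr^2$. Radical maps from $T_k$
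factor through $u_k$, so $gu_k=g'u_k$ with $g'\in\rr^2$. We may thus assume
$gu_k=0$. Then $g$ is the radical map $E_k\to T_k^*$ followed by some map
$T_k^*\to T_k$. The latter factors through $\add(\oT)$: if $k$ is frozen, then
$T_k^*\in\add(\oT)$, and otherwise it extends to $E'_k$ because $T_k$ is rigid. Hence
$g\in\rr^2$.

Suppose now that $\xi$ and $\eta$ are non-zero linear forms on $\Irr(T_k,T_j)$ and
$\Irr(T_j,T_k)$. We have $\End_\LL(T_k)=\C\oplus\rr^2(T_k,T_k)$, and likewise for $j$.
By \eqref{free} there are linear forms $\sigma_k$ on $\End_\LL(T_k)$ and $\sigma_j$
on $\End_\LL(T_j)$ with
\[
\sigma_k(ba)=\xi(a)\eta(b)=\sigma_j(ab)\qquad(a\df T_k\to T_j,\ b\df T_j\to T_k),
\]
which vanish on the identity, on $\rr^3$, and on the maps factoring through some $T_l$
with $l\ne j,k$. For $f=(f_{pq})\in\End_\LL(T)$ put
$\sigma(f)=\sigma_k(f_{kk})+\sigma_j(f_{jj})$.

Let $f\df T_p\to T_q$ and $g\df T_q\to T_p$. If $p=q$, then $fg-gf\in\rr^4$. If
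$p\ne q$, then $\sigma(fg)$ and $\sigma(gf)$ both vanish unless $\{p,q\}=\{j,k\}$, and in
that case they agree by construction. So $\sigma$ is a trace which does not vanish on
the radical. This contradicts Proposition~\ref{trace}.
\end{proof}

Consequently, for non-frozen $k$,
\begin{equation}\label{middle}
E_k=\bigoplus_jT_j^{[b_{jk}]_+},\qquad E'_k=\bigoplus_jT_j^{[-b_{jk}]_+}.
\end{equation}

\section{Mutations of modules are mutations of seeds}

\subsection{The exchange matrix is dual to the Hom form}
We view column $k$ of $B(T)$ as the element $b_k=[E_k]-[E'_k]$ of $K(T)$. Apply
$\Hom_\LL(T_j,-)$ to the sequences \eqref{exseq}. The first stays exact, and the second
has cokernel $\Ext^1_\LL(T_j,T_k^*)$. Hence
\begin{equation}\label{dual}
h([T_j],b_k)=\delta_{jk}\qquad(1\le j\le r).
\end{equation}
By Corollary~\ref{rank}, these equations determine $b_k$.

\begin{Prop}\label{matrix}
The matrix $B(\mu_kT)$ is the mutation of $B(T)$ at $k$.
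\end{Prop}

\begin{proof}
By Lemma~\ref{isometry}, the isomorphism $\phi\df K(\mu_kT)\to K(T)$ which fixes
$[T_i]$ for $i\ne k$ and sends $[T_k^*]$ to $[E_k]-[T_k]$ preserves $h$. By
\eqref{middle} and \eqref{dual}, the elements
\[
b'_k=-\phi^{-1}(b_k),\qquad b'_j=\phi^{-1}\bigl(b_j+[b_{jk}]_+b_k\bigr)\quad(j\neq k)
\]
satisfy the equations \eqref{dual} for $\mu_kT$. So they are the columns of
$B(\mu_kT)$. In coordinates, $b'_{ik}=-b_{ik}$, $b'_{kj}=-b_{kj}$, and
$b'_{ij}=b_{ij}+[b_{jk}]_+b_{ik}+b_{kj}[b_{ik}]_+$ for $i,j\ne k$. Since
$b_{jk}=-b_{kj}$, this is \eqref{FZrule}.
\end{proof}

\subsection{Proof of Theorem~\ref{main}(iii)}
The number of summands is given by Corollary~\ref{rank}. By Lemma~\ref{rigid},
$y_k\mapsto\delta_{T_k}$ defines an embedding of $\C(y_1,\dots,y_r)$ in the fraction
field of $\RR_w$. By Lemma~\ref{mult}, Proposition~\ref{exchange} and \eqref{middle},
\[
\delta_{T_k}\delta_{T_k^*}=\prod_j\delta_{T_j}^{[b_{jk}]_+}+\prod_j\delta_{T_j}^{[-b_{jk}]_+}.
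\]
Together with Proposition~\ref{matrix}, this says that mutation of the seed attached
to $T$ gives the seed attached to $\mu_kT$. By induction all seeds are as stated.
Every cluster monomial is then $\delta_R$ for a rigid module $R\in\CC_w$, so it lies
in $\cS^*\cap\RR_w$. \qed

\section{The mutation class of $V$}

\subsection{The matrix $B(V)$}
\begin{Lem}\label{BV}
If $k^+\le r$, then column $k$ of $B(V)$ is
\[
b_k=m_k+m_{k^+}+\sum_{k<l<k^+}c_{i_ki_l}\,m_l .
\]
\end{Lem}

\begin{proof}
Let $b$ be the right-hand side and $i=i_k$. We have $w_k\alpha_i=-\beta_k$ and
$w_l\alpha_i=w_{l-1}\alpha_i-c_{ii_l}\beta_l$. Hence
\[
\beta_k+\sum_{k<l\le j}c_{ii_l}\beta_l=-w_j\alpha_i\qquad(k\le j<k^+),
\]
and for $j=k^+-1$ this is $-\beta_{k^+}$. By \eqref{hV}, $h(v_j,b)=0$ if $j<k$ or
$j\ge k^+$. For $k\le j<k^+$ we get
$h(v_j,b)=(w_j\vpi_{i_j},w_j\alpha_i)=\delta_{i_j,i}=\delta_{jk}$. Now use \eqref{dual}.
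\end{proof}

\subsection{Chains of intervals}
For an interval $[a,b]\subseteq[1,r]$ put $J_i[a,b]=t_bJ_i/t_{a-1}J_i$; for the empty
interval take $0$. This module has one subfactor $M_k$ for each $k\in[a,b]$ with
$i_k=i$, and it determines the set of these $k$. If non-zero, it is of the form
$V_q/V_p$ with $V_p=t_pV_q$. Its endomorphisms lift to $V_q$, because $\ext(V_q,V_p)=0$.
So its endomorphism ring is a quotient of $\End_\LL(V_q)$, and it is indecomposable.

For $X\in\CC_b\cap\F_{a-1}$, the exact sequence
\[
0=\Hom_\LL(t_{a-1}J_i,X)\to\Ext^1_\LL(J_i[a,b],X)\to\Ext^1_\LL(t_bJ_i,X)=0
\]
shows that the middle term vanishes. In particular, modules attached to nested
intervals have no extensions.

A \emph{chain} is a sequence $\kappa=(\kappa_1\subset\dots\subset\kappa_r=[1,r])$ of
intervals with $|\kappa_s|=s$. Let $T(\kappa)$ be the sum of the distinct non-zero
modules $J_i\kappa_s$. Each step of the chain contributes exactly one new summand. So
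$T(\kappa)$ is basic rigid with $r$ summands, hence maximal rigid.

\begin{Prop}\label{chains}
All modules $T(\kappa)$ are connected by mutations.
\end{Prop}

\begin{proof}
Encode a chain by a word of length $r-1$ in two letters, recording which end is
removed at each step from $[1,r]$ downwards. Swapping two adjacent different letters,
or changing the last letter, changes a single term of the chain. These moves connect
all words. So we may assume that $\kappa$ and $\kappa'$ differ in a single term, and
read
\[
[a+1,b-1]\subset[a,b-1]\subset[a,b]\quad\text{and}\quad[a+1,b-1]\subset[a+1,b]\subset[a,b]
\]
around it. If $i_a\ne i_b$, then $T(\kappa)\cong T(\kappa')$. If $i_a=i_b=i$, then
$T(\kappa)=\oT\oplus X$ and $T(\kappa')=\oT\oplus Y$, where $X=J_i[a,b-1]$ and
$Y=J_i[a+1,b]$. The inclusions and projections give an exact sequence
\[
0\to X\to J_i[a,b]\oplus J_i[a+1,b-1]\to Y\to0
\]
with middle term in $\add(\oT)$. Since $\ext(Y,\oT)=0$, its first map is a left
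$\add(\oT)$-approximation. The module $X$ is not frozen, as it is missing from
$T(\kappa')$. So the indecomposable module $X^*$ is a summand of $Y$, and $Y\cong X^*$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}(iv)}
Substituting $m_l=v_l-v_{l^-}$ in Lemma~\ref{BV} gives the stated matrix. The module
$V$ belongs to the chain $\kappa_s=[1,s]$, and $M_k$ is a summand of $T(\kappa)$ for
any chain with $\kappa_1=\{k\}$. By Proposition~\ref{chains} and part (iii), every
$\delta_{M_k}$ lies in $\RR(V)$. By part (i), $\RR(V)=\RR_w$. \qed

\part{Unipotent cells and terminal modules}\label{part4}

\section{The coordinate ring $\C[N^w]$}

\subsection{Kac-Moody groups}
Let $\Gmin$ be the minimal Kac-Moody group, an affine ind-variety, with subgroups
$B_-\supset N_-$ and $\Nmin=N\cap\Gmin$. Then $N^w\subseteq\Nmin$. In this section
$N'(x)$, for $x \in W$, stands for its intersection with $\Nmin$. Let $z_i$ be a highest
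weight vector of the irreducible module $L(\vpi_i)$, and let $z_i^*$ be the dual
coordinate. We use the following standard facts, see \cite[5.2.3, 6.1, 7.4]{Ku}.
\begin{itemize}
\item[(G1)] The big cell $G_0=B_-\Nmin$ of the Birkhoff decomposition is the set of $g$
with $z_i^*(gz_i)\ne0$ for all $i$. Each $g\in G_0$ is uniquely of the form $b[g]_+$
with $b\in B_-$ and $[g]_+\in\Nmin$, and $g\mapsto[g]_+$ is a morphism.
\item[(G2)] We have $N(x)=\Nmin\cap x^{-1}N_-x$ and $N'(x)=\Nmin\cap x^{-1}\Nmin x$.
Multiplication $N(x)\times N'(x)\to\Nmin$ is bijective. Likewise
$N_-=(N_-\cap x^{-1}N_-x)(N_-\cap x^{-1}\Nmin x)$.
\end{itemize}
Let $\pi_x\df\Nmin\to N(x)$ be the projection given by (G2). It is a morphism, since
$\pi_x^*$ is the inverse of the restriction $\RR_x\to\C[N(x)]$. Fix a representative
$\ow\in\Gmin$ of $w$.

\begin{Lem}\label{minor}
The function $\delta_{P_i}$ is a non-zero multiple of the minor
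$x\mapsto z_i^*(x\ow^{-1}z_i)$.
\end{Lem}

\begin{proof}
By the presentation of integrable highest weight modules \cite[Corollary 10.4]{Ka},
the map sending $z\in L(\vpi_i)$ to the form $u\mapsto z_i^*(uz)$ identifies $L(\vpi_i)$
with the annihilator in $U^*$ of $e_i^2U+\sum_{j\ne i}e_jU$. The socle of $P_i$ is $S_i$
or $0$. So by \eqref{conv}, $\delta_{P_i}$ lies in this annihilator. It corresponds to a
non-zero vector of weight $\vpi_i-\dimv P_i=w^{-1}\vpi_i$, and that weight space is
spanned by $\ow^{-1}z_i$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}(v)}
The argument extracts what is needed from \cite[\S5]{BZ1}; the twist automorphism
does not enter. By (G1) and Lemma~\ref{minor}, the localization in question is the
coordinate ring of
\[
\Omega=\{x\in N(w)\mid x\ow^{-1}\in G_0\}.
\]
We show that $\pi_w$ restricts to an isomorphism $N^w\to\Omega$.

By (G2) we have $B_-wB_-=B_-N(w^{-1})\ow$. In particular $N^w\ow^{-1}\subseteq G_0$.
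Any $x\in\Nmin$ with $x\ow^{-1}\in G_0$ has a unique factorization
\[
x=b\,y\,y'\,\ow,\qquad b\in B_-,\quad y\in N(w^{-1}),\quad y'\in N'(w^{-1}),
\]
and $x\in N^w$ if and only if $y'=1$. Since $\ow N'(w)\ow^{-1}=N'(w^{-1})$, multiplying
$x$ on the right by $N'(w)$ keeps $b$ and $y$ fixed, and moves $y'$ simply transitively
through $N'(w^{-1})$. So the coset $xN'(w)$ meets both $\Omega$ and $N^w$ in exactly one
point, the latter being $by\ow=[y\ow]_+$. Hence $\pi_w\df N^w\to\Omega$ is bijective, and
its inverse
\[
x\mapsto\bigl[\pi_{w^{-1}}([x\ow^{-1}]_+)\,\ow\bigr]_+
\]
is a morphism. \qed

\subsection{Bases after inverting or specializing the frozen variables}
Let $\cS^0$ be the set of those $\rho_Z\in\RR_w$ for which the generic module in $Z$
has no non-zero summand in $\add(P)$.

\begin{Cor}\label{localbasis}
The products of an element of $\cS^0$ with a Laurent monomial in the frozen variables
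form a basis of $\C[N^w]$. The image of $\cS^0$ is a basis of the algebra obtained from
$\RR_w$ by setting the frozen variables equal to $1$. Both bases contain all cluster
monomials.
\end{Cor}

\begin{proof}
By Crawley-Boevey and Schr\"oer \cite[Theorems 1.1, 1.2]{CBS}, every component of a
module variety is uniquely the closure of a direct sum of generically indecomposable
components. Moreover, the closure of a direct sum of components is a component if and
only if the generic extension groups between them vanish. Apply this to $\LL$ modulo
long paths. Since $\ext(P,\CC_w)=0$, Lemma~\ref{mult} shows that $\cS^*\cap\RR_w$ consists,
without repetition, of the products of an element of $\cS^0$ with a monomial in the
frozen variables. So $\RR_w$ is free over the ring of frozen variables, with basis
$\cS^0$. This basis contains the cluster monomials without frozen factors, and the
claims follow.
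\end{proof}

\section{The case of a terminal module}\label{sec:terminal}

\subsection{The setting of \cite{GLS4}}
Let $I_i$ be the indecomposable injective $\C Q$-modules, and let $\tau$ be the
Auslander-Reiten translation. Number the summands $M'_1,\dots,M'_r$ of a terminal module
$M$ so that $\Hom(M'_j,M'_k)=0$ for $j<k$. Let $i_k$ be the vertex such that $M'_k$ lies
in the $\tau$-orbit of $I_{i_k}$, and put $w(M)=s_{i_r}\cdots s_{i_1}$. By the classical
description of the preinjective component (see \cite{ARS,Be}), this expression is
reduced, $\dimv M'_k=\beta_k$, and for $k^+\le r$ the Auslander-Reiten sequence ending
in $M'_k$ is
\begin{equation}\label{AR}
0\to M'_{k^+}\to\bigoplus_{k<l<k^+}(M'_l)^{-c_{i_ki_l}}\to M'_k\to0 .
\end{equation}
The quiver $\Gamma_M^*$ is the Auslander-Reiten quiver on the vertices $1,\dots,r$, with
an extra arrow $k\to k^+$ whenever $k^+\le r$. Column $k$ of its matrix is the sum of the
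targets of the arrows leaving $k$, minus the sum of the sources of the arrows entering $k$.

By Ringel \cite{Ri}, a $\LL$-module is the same as a pair $(X,f)$, where $X$ is a
$\C Q$-module and $f\df X\to\tau X$ is a homomorphism. Let $T_{i,[a,b]}$ be the pair with
$X=\bigoplus_{p=a}^b\tau^pI_i$, where $f$ is the identity on $\tau^pI_i$ for $p>a$, and is
zero on $\tau^aI_i$. Let $\ell_i$ be maximal with $0\ne\tau^{\ell_i}I_i\in\add(M)$. Then
$T_M^\vee$ is the sum of all $T_{i,[0,b]}$, and $T_M$ is the sum of all
$T_{i,[a,\ell_i]}$, with $0\le a,b\le\ell_i$.

\subsection{Proof of Proposition~\ref{terminal}}
Regard $M'_k$ as the $\LL$-module $(M'_k,0)$. Its factor modules are sums of modules
$M'_j$ with $j\le k$, so $M'_k\in\CC_k$. If $M'_j\cong M_j$ for all $j<k$, then
$M'_k\in\F_{k-1}$, and $M'_k\cong M_k$ by Lemma~\ref{layers}. So $M'_k\cong M_k$ for all $k$.

As $\add(M)$ is a torsion class, $\CC_M$ is closed under extensions and factor modules.
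The first property gives $\CC_w\subseteq\CC_M$, and the second gives $\CC_M\subseteq\CC_w$.

The components $g_p$ of a map $(X,f)\to T_{i,[0,\ell_i]}$ satisfy $g_{p+1}=\tau(g_p)f$, so
the map is determined by $g_0\df X\to I_i$. Hence $T_{i,[0,\ell_i]}$ has socle $S_i$. It lies
in $\CC_w$, so it embeds in $P_i$, and the dimensions agree. Its submodules $T_{i,[0,b]}$
form the filtration by the $t_k$. Therefore $T_M^\vee\cong V$, and $T_M\cong\bigoplus_kV'_k$
with $V'_k=P_{i_k}/V_{k^-}$. The latter sum is $T(\kappa)$ for the chain
$\kappa_s=[r+1-s,r]$. So Proposition~\ref{chains} applies.

It remains to compare matrices. By Lemma~\ref{BV}, column $k$ of $B(V)$ is
\[
v_{k^+}-v_{k^-}+\sum_{k<l<k^+}c_{i_ki_l}(v_l-v_{l^-}).
\]
By \eqref{AR}, this is column $k$ of the matrix of $\Gamma_M^*$.

Put $v'_k=[V'_k]$ and $v'_{r+1}=0$. The frozen summands of $T_M$ are the $V'_k$ with
$k^-=0$. By Lemma~\ref{isometry}, the map $\phi\df K(T_M)\to K(V)$ with
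$\phi(v'_k)=[P_{i_k}]-v_{k^-}$ preserves $h$. It sends $v'_l-v'_{l^+}$ to $m_l$. For $k^->0$
we have $h(\phi(v'_j),-b_{k^-})=\delta_{jk}$. By \eqref{dual}, column $k$ of $B(T_M)$ is thus
\[
-\phi^{-1}(b_{k^-})=v'_{k^+}-v'_{k^-}-\sum_{k^-<l<k}c_{i_ki_l}(v'_l-v'_{l^+}).
\]
By \eqref{AR} for $k^-$, this too is column $k$ of the matrix of $\Gamma_M^*$. \qed

\begin{thebibliography}{KKOP}

\bibitem[AIRT]{AIRT} {\it C. Amiot, O. Iyama, I. Reiten, G. Todorov},
Preprojective algebras and $c$-sortable words.
Proc. London Math. Soc. 104 (2012), 513--539.

\bibitem[ARS]{ARS} {\it M. Auslander, I. Reiten, S. Smal\o},
Representation theory of Artin algebras. Cambridge University Press, 1997.

\bibitem[Ba]{Ba} {\it P. Baumann},
On Mirkovi\'c-Vilonen polytopes. arXiv:2401.10340.

\bibitem[BKT]{BKT} {\it P. Baumann, J. Kamnitzer, P. Tingley},
Affine Mirkovi\'c-Vilonen polytopes. Publ. Math. IH\'ES 120 (2014), 113--205.

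\bibitem[Be]{Be} {\it R. B\'edard},
On commutation classes of reduced words in Weyl groups.
European J. Combin. 20 (1999), 483--505.

\bibitem[BFZ]{BFZ} {\it A. Berenstein, S. Fomin, A. Zelevinsky},
Cluster algebras III: Upper bounds and double Bruhat cells.
Duke Math. J. 126 (2005), 1--52.

\bibitem[BZ1]{BZ1} {\it A. Berenstein, A. Zelevinsky},
Total positivity in Schubert varieties. Comment. Math. Helv. 72 (1997), 128--166.

\bibitem[BZ2]{BZ2} {\it A. Berenstein, A. Zelevinsky},
Quantum cluster algebras. Adv. Math. 195 (2005), 405--455.

\bibitem[BIRS]{BIRS} {\it A. Buan, O. Iyama, I. Reiten, J. Scott},
Cluster structures for 2-Calabi-Yau categories and unipotent groups.
Compositio Math. 145 (2009), 1035--1079.

\bibitem[CK]{CK} {\it P. Caldero, B. Keller},
From triangulated categories to cluster algebras. Invent. Math. 172 (2008), 169--211.

\bibitem[CB]{CB} {\it W. Crawley-Boevey},
On the exceptional fibres of Kleinian singularities.
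Amer. J. Math. 122 (2000), 1027--1037.

\bibitem[CBS]{CBS} {\it W. Crawley-Boevey, J. Schr\"oer},
Irreducible components of varieties of modules.
J. Reine Angew. Math. 553 (2002), 201--220.

\bibitem[DK]{DK} {\it R. Dehy, B. Keller},
On the combinatorics of rigid objects in 2-Calabi-Yau categories.
Int. Math. Res. Not. (2008), rnn029.

\bibitem[FZ]{FZ} {\it S. Fomin, A. Zelevinsky},
Cluster algebras I: Foundations. J. Amer. Math. Soc. 15 (2002), 497--529.

\bibitem[GLS1]{GLS1} {\it C. Gei{\ss}, B. Leclerc, J. Schr\"oer},
Semicanonical bases and preprojective algebras.
Ann. Sci. \'Ecole Norm. Sup. 38 (2005), 193--253.

\bibitem[GLS2]{GLS2} {\it C. Gei{\ss}, B. Leclerc, J. Schr\"oer},
Rigid modules over preprojective algebras. Invent. Math. 165 (2006), 589--632.

\bibitem[GLS3]{GLS3} {\it C. Gei{\ss}, B. Leclerc, J. Schr\"oer},
Semicanonical bases and preprojective algebras II: A multiplication formula.
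Compositio Math. 143 (2007), 1313--1334.

\bibitem[GLS4]{GLS4} {\it C. Gei{\ss}, B. Leclerc, J. Schr\"oer},
Cluster algebra structures and semicanonical bases for unipotent groups.
arXiv:math/0703039, version dated April 5, 2008.

\bibitem[GLS5]{GLS5} {\it C. Gei{\ss}, B. Leclerc, J. Schr\"oer},
Kac-Moody groups and cluster algebras. Adv. Math. 228 (2011), 329--433.

\bibitem[GY]{GY} {\it K. Goodearl, M. Yakimov},
Integral quantum cluster structures. Duke Math. J. 170 (2021), 1137--1200.

\bibitem[Ig]{Ig} {\it K. Igusa},
Notes on the no loops conjecture. J. Pure Appl. Algebra 69 (1990), 161--176.

\bibitem[Ka]{Ka} {\it V. Kac},
Infinite-dimensional Lie algebras. Third edition. Cambridge University Press, 1990.

\bibitem[KKOP]{KKOP} {\it M. Kashiwara, M. Kim, S.-j. Oh, E. Park},
Monoidal categorification and quantum affine algebras II.
Invent. Math. 236 (2024), 837--924.

\bibitem[Ki]{Ki} {\it A. King},
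Moduli of representations of finite-dimensional algebras.
Quart. J. Math. Oxford 45 (1994), 515--530.

\bibitem[Ku]{Ku} {\it S. Kumar},
Kac-Moody groups, their flag varieties and representation theory.
Progress in Mathematics 204, Birkh\"auser, 2002.

\bibitem[Le]{Le} {\it H. Lenzing},
Nilpotente Elemente in Ringen von endlicher globaler Dimension.
Math. Z. 108 (1969), 313--324.

\bibitem[L1]{L1} {\it G. Lusztig},
Quivers, perverse sheaves, and quantized enveloping algebras.
J. Amer. Math. Soc. 4 (1991), 365--421.

\bibitem[L2]{L2} {\it G. Lusztig},
Semicanonical bases arising from enveloping algebras. Adv. Math. 151 (2000), 129--139.

\bibitem[Ri]{Ri} {\it C.M. Ringel},
The preprojective algebra of a quiver.
In: Algebras and modules II, CMS Conf. Proc. 24 (1998), 467--480.

\bibitem[SW]{SW} {\it L. Shen, D. Weng},
Cluster structures on double Bott-Samelson cells. Forum Math. Sigma 9 (2021), e66.

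\end{thebibliography}
\end{document}
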